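\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of Global Regularity for a Radiation Hydrodynamics Model]
{A Short Proof of Global Regularity for a Viscous and Heat-Conducting
Radiation Hydrodynamics Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Zhang and H.~Zhao proved that the one-dimensional equations of a viscous,
heat-conducting, radiating gas have a unique global solution for large periodic
$H^2$ data, when the conductivity is $\kappa_1+\kappa_2v\theta^\beta$ with
$\beta>13$. We give a short, self-contained proof of their theorem. It rests on
the inequality $\int q_xf(\theta)\,dx\ge0$, valid for the radiative flux $q$ and
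every nondecreasing function $f$ of the temperature. Three choices of $f$ give
the lower bound of the temperature, the entropy dissipation, and the upper bound
of the temperature. Each estimate closes before the next one begins. The argument
works as it stands for $\beta\ge2$, and one further lemma extends it to all
$\beta\ge0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

A hot gas exchanges energy with the radiation that it emits and absorbs. A
standard description of this exchange, see \cite{LCG,MM}, adds the divergence of
a radiative heat flux ${\bf q}$ to the energy balance of the gas, and determines
${\bf q}$ from the absolute temperature $\theta$ by
\[
-\nabla\operatorname{div}{\bf q}+a{\bf q}+b\nabla(\theta^4)=0,\qquad a,b>0 .
\]
In one space dimension this coupling keeps small smooth perturbations of a
constant state smooth for all time, even in an inviscid gas \cite{KNN}. For large
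data, S.-X.~Li and J.~Wang showed that singularities can form in an inviscid gas
even when it conducts heat; see the account in \cite[Section 1]{ZZ}. Zhang and
Zhao \cite{ZZ} then proved that viscosity and a sufficiently fast growing heat
conductivity together prevent singularities in periodic flows. The purpose of
this paper is to give a simpler proof of that result.

In Lagrangian coordinates, with $t\ge0$ and $x\in\T=\R/\mathbb{Z}$, the specific
volume $v$, the velocity $u$, the temperature $\theta$ and the radiative flux $q$
satisfy
\begin{equation}\label{system}
\begin{aligned}
v_t-u_x&=0,\\
u_t+p_x&=\Big(\frac{\mu u_x}{v}\Big)_x,\\
\Big(e+\frac{u^2}{2}\Big)_t+(pu)_x+q_x
 &=\Big(\frac{\mu uu_x}{v}\Big)_x+\Big(\frac{\kappa(v,\theta)\theta_x}{v}\Big)_x,\\
-\Big(\frac{q_x}{v}\Big)_x+avq+b(\theta^4)_x&=0,
\end{aligned}
\end{equation}
with the initial condition
\begin{equation}\label{data}
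(v,u,\theta)(0,x)=(v_0,u_0,\theta_0)(x),\qquad x\in\T .
\end{equation}
The constitutive laws are
\begin{equation}\label{laws}
p=\frac{R\theta}{v},\qquad e=c_v\theta,\qquad
\kappa(v,\theta)=\kappa_1+\kappa_2v\theta^\beta,
\end{equation}
and $R,c_v,\mu,\kappa_1,\kappa_2,a,b$ are arbitrary positive constants.

Write $H^j=H^j(\T)$ and
\[
X_T=\big\{\phi\in C([0,T];H^2)\cap L^2(0,T;H^3):\ \phi_t\in L^2(0,T;H^1)\big\},
\]
normed by the sum of the three norms involved. A solution is called
\emph{regular} on $[0,T]$ if $u,\theta\in X_T$, $v,q\in C([0,T];H^2)$, and
$v,\theta>0$. Such a solution has all the regularity of the smooth solutions
of \cite{ZZ}.

\begin{theorem}\label{main}
Assume \eqref{laws} with $\beta\ge0$. Let $(v_0,u_0,\theta_0)\in H^2$ and
$\inf_{\T}\{v_0,\theta_0\}>0$. Then \eqref{system}, \eqref{data} has a global
solution which, for every $T>0$, is regular on $[0,T]$ and satisfies
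\begin{equation}\label{bounds}
C(T)^{-1}\le v(t,x),\,\theta(t,x)\le C(T),\qquad
\|(v,u,\theta,q)(t)\|_{H^2}\le C(T)
\end{equation}
for $(t,x)\in[0,T]\times\T$. Apart from the physical constants, $C(T)$ depends
only on $T$, $\|(v_0,u_0,\theta_0)\|_{H^2}$ and $\inf_{\T}\{v_0,\theta_0\}$. On
each $[0,T]$ the solution is unique among the solutions in $L^\infty(0,T;H^2)$
for which $v$ and $\theta$ have a positive lower bound.
\end{theorem}

\begin{remark}
Two comments relate this statement to \cite{ZZ}.
\begin{itemize}
\item The case $\beta>13$ is \cite[Theorem 1.1]{ZZ}. The compatibility condition
imposed there on $q_0$ is \eqref{system}$_4$ at $t=0$. That equation has exactly
one solution, so $q(0)=q_0$ automatically.
\item Subsection \ref{small} is needed only for $\beta<2$. A reader who wants
only the theorem of Zhang and Zhao can omit it.
\end{itemize}
\end{remark}

The difficulty is to bound $v$ and $\theta$ from above and below. Without
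radiation one starts from the entropy dissipation, as Kazhikhov and Shelukhin did
in \cite{KS}. In \cite{ZZ} the radiative part of the entropy balance is written
as a positive quadratic form plus a cubic term of indefinite sign, and the
entropy estimate is therefore given up. It is replaced by coupled inequalities
for three higher-order functionals of the type introduced by Kawohl \cite{Ka}.
These are derived through a rough and then a refined round of estimates, and a
comparison of their exponents closes them when $\beta>13$. The lower bound of
$\theta$ comes last, from a Green function computed in Eulerian coordinates.

Our starting point is that the radiative term, taken as a whole, has a sign. In
terms of $J=b\theta^4-q_x/v$, equation \eqref{system}$_4$ reads
\begin{equation}\label{J}
q_x=v(b\theta^4-J),\qquad J_x=-avq .
\end{equation}
One integration by parts then gives
\begin{equation}\label{sign}
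\int_\T q_xf(\theta)\,dx\ge0\qquad\text{for every nondecreasing } f .
\end{equation}
Thus the radiation can be discarded whenever the temperature equation is tested
with a nondecreasing function of $\theta$. We order the estimates so that no
other test function is applied to that equation until the pointwise bounds are
known:
\[
v\ge c\ \Longrightarrow\ \theta\ge c\ \Longrightarrow\ \theta\in L^2_tH^1_x
\ \Longrightarrow\ v\in L^\infty_tH^1_x\ \Longrightarrow\ u\in L^2_tH^2_x
\ \Longrightarrow\ \theta\le C .
\]
Since $\theta\ge c$ comes early, the entropy dissipation controls $\theta_x$ in
$L^2_tL^2_x$ when $\beta\ge2$. The momentum equation is then estimated as a
linear equation. This puts the viscous heating in $L^1_tL^\infty_x$, and the
upper bound of $\theta$ follows by comparison with a function of $t$.

The individual tools have precedents. The function $J$ plays the role of the mean
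radiation intensity, and the pointwise estimate $q_x\le bv\theta^4$ of \cite{ZZ}
says that $J\ge0$. Inequality \eqref{sign} is the counterpart for \eqref{system}
of the entropy inequalities for scalar radiating gas models, see \cite{LM,CRW}.
For $f=-1/\theta$ it reflects the entropy structure of radiation hydrodynamics,
cf.\ \cite{BD}. The representation of $v$ is that of \cite{KS}, the truncation
argument is Stampacchia's, and the multiplier in Lemma \ref{flux} is a variant of
the one in \cite{Ka}. For gases without radiation and with conductivity
$\theta^\beta$, see \cite{PZ,LSX}; in \cite{LSX}, too, $\theta$ is bounded from
below before it is bounded from above. Large solutions of the radiative model in
unbounded domains are the subject of a later paper by Wei, Zhang and Zhu
\cite{WZZ}. We have not been able to consult its text, and we claim no priority
for \eqref{sign} or for the wider range of $\beta$. What we offer is the short
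route through the estimates, which uses no result of the papers just cited.

Section \ref{proof} contains the proof of Theorem \ref{main}. The appendix
supplies the local theory and the extension to $0\le\beta<2$.

\medskip
\noindent\textit{Notations.}
The norms of $L^2(\T)$, $H^j$ and $L^\infty(\T)$ are $\|\cdot\|$, $\|\cdot\|_j$
and $\|\cdot\|_\infty$, and $\int$ without limits means $\int_\T dx$. The
positive constants $c$ and $C$ may change from line to line. They depend only on
the physical constants, on upper bounds for $T$ and $\|(v_0,u_0,\theta_0)\|_2$,
and on a positive lower bound for $v_0$ and $\theta_0$. We use freely that $H^1$
and $H^2$ are algebras, and that for every $\varepsilon>0$
\begin{equation}\label{sob}
\|\phi\|_\infty\le\int|\phi|+\|\phi_x\|,\qquad
\|\phi\|_\infty^2\le\varepsilon\|\phi_x\|^2+C_\varepsilon\|\phi\|^2 .
\end{equation}

\section{The proof of Theorem \ref{main}}\label{proof}

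Put
\[
\sigma=\frac{\mu u_x-R\theta}{v},\qquad
k=\frac{\kappa(v,\theta)}{v}=\frac{\kappa_1}{v}+\kappa_2\theta^\beta .
\]
The first three equations of \eqref{system} are equivalent to
\begin{equation}\label{eqs}
v_t=u_x,\qquad u_t=\sigma_x,\qquad c_v\theta_t-(k\theta_x)_x+q_x=\sigma u_x .
\end{equation}
The theorem follows from two lemmas.

\begin{lemma}[Local existence and uniqueness]\label{local}
For data as in Theorem \ref{main} there is a regular solution on an interval
$[0,\tau]$, where $\tau>0$ depends on the data only through an upper bound for
$\|(v_0,u_0,\theta_0)\|_2$ and a positive lower bound for $v_0,\theta_0$.
Moreover, the uniqueness statement of Theorem \ref{main} holds.
\end{lemma}

\begin{lemma}[A priori estimate]\label{apriori}
Every regular solution on $[0,T]$ satisfies \eqref{bounds}, with a constant $C$
of the kind described in the Notations.
\end{lemma}

Indeed, let $[0,T^*)$ be the maximal interval of existence of the regular
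solution. If $T^*<\infty$, then \eqref{bounds} holds on $[0,T^*)$ with a single
constant. Lemma \ref{local}, applied at a time close to $T^*$, continues the
solution beyond $T^*$, a contradiction. Hence $T^*=\infty$, and Theorem
\ref{main} follows.

Lemma \ref{local} is proved by a routine contraction argument in Subsection
\ref{localproof}. In the rest of this section we fix a regular solution on
$[0,T]$ and prove Lemma \ref{apriori} for $\beta\ge2$. This restriction enters
only in Lemma \ref{entropy} and is removed in Subsection \ref{small}.

\subsection{The lower bound of the specific volume}

Integration of \eqref{system}$_1$ and \eqref{system}$_3$ over $\T$ gives
\begin{equation}\label{cons}
\int v=\int v_0,\qquad \int\theta+\|u\|^2\le C .
\end{equation}

\begin{lemma}\label{vlow}
We have $v\ge c$ and
\begin{equation}\label{vH1}
\|v(t)\|_1\le C+C\int_0^t\|\theta\|_1\,ds,\qquad 0\le t\le T .
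\end{equation}
\end{lemma}

\begin{proof}
Let $z=\exp\big(-\mu^{-1}\int_0^t\sigma\,ds\big)$. Then
$(vz)_t=(u_x-v\sigma/\mu)z=R\theta z/\mu$. Together with $\sigma_x=u_t$, this
gives
\begin{equation}\label{rep}
\mu(\ln z)_x=u_0-u,\qquad vz=v_0+\frac R\mu\int_0^t\theta z\,ds .
\end{equation}
By \eqref{cons} and the first identity, the oscillation of $\ln z(t,\cdot)$ is at
most $C$. Hence $c\bar z\le z\le C\bar z$, where $\bar z(t)=\int vz\big/\int v$
is a weighted mean of $z(t,\cdot)$. Integrating the second identity over $\T$ and
using \eqref{cons}, we get
\[
1\le\bar z(t)\le1+C\int_0^t\bar z\,ds .
\]
Gronwall's inequality yields $c\le z\le C$, so $v\ge v_0/z\ge c$. The first
identity in \eqref{rep} now bounds $z$ and $1/z$ in $H^1$, and the second one
gives \eqref{vH1}.
\end{proof}

\subsection{The lower bound of the absolute temperature}

The next lemma is all that the pointwise bounds require of the radiation.

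\begin{lemma}\label{key}
Let $f:(0,\infty)\to\R$ be continuous, nondecreasing and piecewise $C^1$. Then at
each time \eqref{sign} holds, and
\begin{equation}\label{test}
c_v\int\theta_tf(\theta)+\int kf'(\theta)\theta_x^2\le\int\sigma u_xf(\theta).
\end{equation}
Since time is fixed in this statement, $f$ may depend on $t$.
\end{lemma}

\begin{proof}
Define $g(s)=f((s/b)^{1/4})$ on the range of $b\theta^4(t,\cdot)$, and extend $g$
continuously to $\R$ by constants. Then $g$ is nondecreasing and piecewise $C^1$.
By \eqref{J}, $q_x$ has the sign of $b\theta^4-J$, and therefore
\[
\int q_xf(\theta)=\int q_x\,g(b\theta^4)\ge\int q_x\,g(J)
=-\int q\,g'(J)J_x=a\int v\,g'(J)\,q^2\ge0 .
\]
Multiplying \eqref{eqs}$_3$ by $f(\theta)$ and integrating gives \eqref{test}.
\end{proof}

Completing the square in $u_x$ and using $v\ge c$, we find a constant
$0<\lambda\le C$ such that
\begin{equation}\label{work}
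\sigma u_x\ge-\frac{R^2\theta^2}{4\mu v}\ge-c_v\lambda\theta^2 .
\end{equation}

\begin{lemma}\label{tlow}
We have $\theta\ge c$.
\end{lemma}

\begin{proof}
Let $m(t)=(\lambda t+1/\min\theta_0)^{-1}$, so that $m'=-\lambda m^2$, and take
$f(\theta)=\min\{\theta-m,0\}$. Where $\theta<m$, \eqref{work} gives
$\sigma u_x\ge c_vm'$. Hence, by \eqref{test},
\begin{equation}\label{compare}
\frac{c_v}2\frac{d}{dt}\|f(\theta)\|^2=c_v\int(\theta_t-m')f(\theta)
\le\int(\sigma u_x-c_vm')f(\theta)\le0 .
\end{equation}
Since $f(\theta)=0$ at $t=0$, we conclude that $\theta\ge m\ge c$.
\end{proof}

\subsection{The upper bounds of the specific volume and the absolute temperature}

\begin{lemma}\label{entropy}
If $\beta\ge2$, then
\begin{equation}\label{tv}
\int_0^T\|\theta\|_1^2\,dt\le C,\qquad \sup_{[0,T]}\|v\|_1\le C .
\end{equation}
In particular, $v\le C$.
\end{lemma}

\begin{proof}
Take $f(\theta)=-1/\theta$ in \eqref{test}. By \eqref{work},
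\[
\int\frac{k\theta_x^2}{\theta^2}\le c_v\frac{d}{dt}\int\ln\theta+c_v\lambda\int\theta .
\]
The integral of the right side over $[0,T]$ is at most $C$, by
$\ln\theta\le\theta$ and \eqref{cons}. On the left,
$k/\theta^2\ge\kappa_2\theta^{\beta-2}\ge c$ by Lemma \ref{tlow}. Thus
$\int_0^T\|\theta_x\|^2dt\le C$. The first bound follows from \eqref{sob} and
\eqref{cons}, and the second from \eqref{vH1}.
\end{proof}

\begin{lemma}\label{velocity}
We have $\displaystyle\sup_{[0,T]}\|u\|_1^2+\int_0^T\|u\|_2^2\,dt\le C$.
\end{lemma}

\begin{proof}
The momentum equation reads $u_t=(\mu u_{xx}-R\theta_x-\sigma v_x)/v$. Multiply
it by $-u_{xx}$. Since $v\ge c$ and $\|v\|_1\le C$,
\[
\frac12\frac{d}{dt}\|u_x\|^2+\mu\int\frac{u_{xx}^2}{v}
=\int\frac{R\theta_x+\sigma v_x}{v}\,u_{xx}
\le C\big(\|\theta\|_1+\|u_x\|_\infty\big)\|u_{xx}\| .
\]
Young's inequality and \eqref{sob} turn this into
\begin{equation}\label{uineq}
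\frac{d}{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C\big(\|u_x\|^2+\|\theta\|_1^2\big).
\end{equation}
Now use Gronwall's inequality, \eqref{tv} and \eqref{cons}.
\end{proof}

\begin{lemma}\label{tup}
We have $\theta\le C$.
\end{lemma}

\begin{proof}
This time let
\[
m(t)=\max\theta_0+\frac1{c_v}\int_0^t\|\sigma u_x\|_\infty\,ds,\qquad
f(\theta)=\max\{\theta-m,0\}.
\]
Then $\sigma u_x\le c_vm'$ and $f\ge0$, so \eqref{compare} holds again and
$\theta\le m$. Since $\|\sigma u_x\|_\infty\le C(\|u\|_2^2+\|\theta\|_1^2)$,
Lemmas \ref{entropy} and \ref{velocity} give $m\le C$.
\end{proof}

\subsection{Estimates on the higher derivatives}

We now know that $c\le v,\theta\le C$. Hence every smooth function of
$(v,\theta)\in(0,\infty)^2$ is bounded along the solution, and $k\ge c$.
Multiplying \eqref{system}$_4$ by $q$ gives
$\int(q_x^2/v+avq^2)=b\int\theta^4q_x$, so $\|q\|_1\le C$. By \eqref{J}, first
$\|J\|_1\le C$, and then
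\begin{equation}\label{qH2}
\|q\|_2\le C(1+\|\theta\|_1).
\end{equation}

\begin{lemma}\label{flux}
We have $\displaystyle\sup_{[0,T]}\|\theta\|_1^2+\int_0^T\|\theta\|_2^2\,dt\le C$.
\end{lemma}

\begin{proof}
Put $h=k\theta_x$ and $F=\sigma u_x-q_x$. Since $\|\sigma\|+\|q_x\|\le C$, we
have $\|F\|\le C(1+\|u\|_2)$, and so $\int_0^T\|F\|^2dt\le C$. By \eqref{eqs} and
the chain rule,
\[
h_x=c_v\theta_t-F,\qquad h_t=(k\theta_t)_x+k_v\,(u_x\theta_x-v_x\theta_t),
\]
where $k_v=-\kappa_1/v^2$. Multiply the second identity by $h$, integrate by
parts, and insert the first. As $\|u_x\|+\|v_x\|\le C$,
\begin{align*}
\frac12\frac{d}{dt}\|h\|^2+c_v\int k\theta_t^2
&=\int kF\theta_t+\int k_vh\,(u_x\theta_x-v_x\theta_t)\\
&\le C\big(\|F\|+\|h\|_\infty\big)\|\theta_t\|+C\|h\|_\infty^2 .
\end{align*}
Young's inequality, the bound $\|h_x\|\le c_v\|\theta_t\|+\|F\|$, and \eqref{sob}
give
\[
\frac{d}{dt}\|h\|^2+c\|h_x\|^2\le C\big(\|h\|^2+\|F\|^2\big).
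\]
Hence $\sup_{[0,T]}\|h\|^2+\int_0^T\|h\|_1^2dt\le C$, and in particular
$\|\theta\|_1\le C$. It follows that $\|1/k\|_1\le C$, so
$\|\theta_x\|_1=\|h/k\|_1\le C\|h\|_1$.
\end{proof}

For the last step write $U=(v,u,\theta)$ and $W=(u,\theta)$. The equations for
$u$ and $\theta$ take the form
\begin{equation}\label{W}
W_t=AW_{xx}+G,\qquad A=\operatorname{diag}\Big(\frac\mu v,\frac{k}{c_v}\Big),
\end{equation}
where
\[
G=\Big(-\frac{R\theta_x+\sigma v_x}{v},\
\frac{k_vv_x\theta_x+k_\theta\theta_x^2+\sigma u_x-q_x}{c_v}\Big).
\]
Apart from the term $-q_x/c_v$, the components of $G$ are polynomials of degree
two in $U_x$ whose coefficients are smooth functions of $(v,\theta)$.

\begin{lemma}\label{H2}
We have $\displaystyle\sup_{[0,T]}\|(v,u,\theta,q)\|_2\le C$.
\end{lemma}

\begin{proof}
The bound for $q$ follows from \eqref{qH2} and Lemma \ref{flux}. Since
$\|u\|_1\le C$, the first identity in \eqref{rep} bounds $z$ and $1/z$ in $H^2$.
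The second one then gives $\|v\|_2\le C+C\int_0^T\|\theta\|_2\,dt\le C$.

Let $y=1+\|W_{xx}\|^2$. We know that
\[
\int_0^Ty\,dt\le C,\qquad \|U_x\|\le C,\qquad
\|U_x\|_\infty+\|U_{xx}\|\le C\sqrt y .
\]
By the form of $A$ and $G$,
\[
|A_xW_{xx}+G_x|\le C(1+|U_x|)|U_{xx}|+C(1+|U_x|)^3+C|q_{xx}|,
\]
so $\|A_xW_{xx}+G_x\|\le Cy$. Because $u,\theta\in X_T$, the function $y$ is
absolutely continuous, and \eqref{W} gives
\[
y'=-2\int W_{xxx}\cdot W_{xt}\le-c\|W_{xxx}\|^2+Cy\|W_{xxx}\|\le Cy^2 .
\]
Therefore $y(t)\le y(0)\exp\big(C\int_0^Ty\,ds\big)\le C$.
\end{proof}

Lemmas \ref{vlow}, \ref{tlow}, \ref{entropy}, \ref{tup} and \ref{H2} together
prove Lemma \ref{apriori} for $\beta\ge2$.

\section{Appendix}

\subsection{Proof of Lemma \ref{local}}\label{localproof}

For two states $U,\tilde U$, write $\delta\phi=\phi-\tilde\phi$ for the
difference of the two values of any quantity $\phi$.

\smallskip
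\emph{Step 1. Elimination of $q$.}
Let $U$ range over a bounded subset of $H^2$ on which $v$ and $\theta$ have a
positive lower bound; the constants in this step depend on that set. By the
Lax--Milgram lemma there is a unique $q\in H^1$ with
\[
\int\Big(\frac{q_x\psi_x}{v}+avq\psi\Big)=b\int\theta^4\psi_x
\qquad\text{for all }\psi\in H^1 .
\]
This is the weak form of \eqref{J}, and the proof of \eqref{qH2} shows that
$\|q\|_2\le C$. In particular, $q$ and $q_x$ are bounded. Subtracting the
identities for two states and taking $\psi=\delta q$, we get
\begin{equation}\label{dq}
\|\delta q\|_1\le C\|\delta U\| .
\end{equation}
Then \eqref{J} gives $\|\delta J\|_1\le C\|\delta U\|$ and
$\|\delta q\|_2\le C\|\delta U\|_1$. So $G$ in \eqref{W} is determined by $U$.
Since $H^1$ is an algebra on which smooth functions act in a locally Lipschitz
way,
\begin{equation}\label{lip}
\|G\|_1\le C,\qquad\|\delta G\|_1\le C\|\delta U\|_2,\qquad
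\|\delta A\|_1\le C\|\delta U\|_1 .
\end{equation}

\smallskip
\emph{Step 2. The linear problem.}
Let $A_0=A(v_0,\theta_0)$, $W_0=(u_0,\theta_0)$ and $\tau\le1$. For
$S\in L^2(0,\tau;H^1)$, the problem $\Phi_t-A_0\Phi_{xx}=S$, $\Phi(0)=W_0$ has a
unique solution in $X_\tau$, and
\begin{equation}\label{lin}
\|\Phi\|_{X_\tau}\le C_0\big(\|W_0\|_2+\|S\|_{L^2(0,\tau;H^1)}\big),
\end{equation}
where $C_0$ depends only on bounds for $\|A_0\|_1$ and $\|A_0^{-1}\|_\infty$. To
see this, treat the two components separately, and let $\alpha$ be a diagonal
entry of $A_0$. The operator $L=-\alpha\partial_x^2$ with domain $H^2$ is
self-adjoint and nonnegative in $L^2(dx/\alpha)$. It has compact resolvent, and
its quadratic form is $\|\phi_x\|^2$. Multiplication by $\alpha$ is an
isomorphism of $H^1$, so the domain of $(1+L)^{j/2}$ is $H^j$, with equivalent
norms, for $j=1,2,3$. In an eigenbasis the equation becomes
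$\phi_n'+\nu_n\phi_n=S_n$ with $\nu_n\ge0$, whence
\[
(\phi_n')^2+\nu_n^2\phi_n^2+(\nu_n\phi_n^2)'=S_n^2 .
\]
Multiply by $1+\nu_n$, integrate in time, and sum over $n$. Together with
$|\phi_n(t)|\le|\phi_n(0)|+\int_0^\tau|\phi_n'|\,ds$, this gives the convergence
of the eigenfunction series in $X_\tau$ and the bound \eqref{lin}.

\smallskip
\emph{Step 3. Contraction.}
Let $B$ be the set of $W\in X_\tau$ with $W(0)=W_0$ and
$\|W\|_{X_\tau}\le C_0(\|W_0\|_2+1)$. It is closed, and it is nonempty by
Step 2. For $W=(u,\theta)\in B$ put $v=v_0+\int_0^tu_x\,ds$. The
Cauchy--Schwarz inequality in time gives, for $0\le t\le\tau$,
\begin{gather*}
\|U(t)\|_2\le C,\qquad \|U(t)-U(0)\|_1\le C\sqrt\tau,\\
\|\delta U(t)\|_2\le C\|\delta W\|_{X_\tau},\qquad
\|\delta U(t)\|_1\le C\sqrt\tau\,\|\delta W\|_{X_\tau}.
\end{gather*}
For small $\tau$ we thus have $v\ge\frac12\min v_0$ and
$\theta\ge\frac12\min\theta_0$, and Step 1 applies. Let $S=(A-A_0)W_{xx}+G$, so
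that $\delta S=(\delta A)W_{xx}+(\tilde A-A_0)\delta W_{xx}+\delta G$. By
\eqref{lip},
\[
\|S\|_{L^2(0,\tau;H^1)}\le C\sqrt\tau,\qquad
\|\delta S\|_{L^2(0,\tau;H^1)}\le C\sqrt\tau\,\|\delta W\|_{X_\tau}.
\]
By \eqref{lin}, the map $W\mapsto\Phi$ is a contraction of $B$ once
$C_0C\sqrt\tau\le\frac12$. Its fixed point solves \eqref{W}. With the associated
$v,q\in C([0,\tau];H^2)$, it is a regular solution.

\smallskip
\emph{Step 4. Uniqueness.}
Take two solutions with the same data in the class stated in Theorem \ref{main},
and let the constants depend on them. For both, $U_x$ is bounded,
$U_t\in L^\infty(0,T;L^2)$, and
\[
v_t=u_x,\qquad W_t=(AW_x)_x+\big(-p_x,\ (\sigma u_x-q_x)/c_v\big).
\]
Multiply the difference of the equations by $\delta U$. Using \eqref{dq},
\begin{align*}
\frac12\frac{d}{dt}\|\delta U\|^2+c\|\delta W_x\|^2
&\le\int\Big((\delta v+\delta p)\,\delta u_x-(\delta A)\tilde W_x\cdot\delta W_x
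+\frac{\delta(\sigma u_x-q_x)\,\delta\theta}{c_v}\Big)\\
&\le C\|\delta U\|\big(\|\delta U\|+\|\delta W_x\|\big).
\end{align*}
Young's and Gronwall's inequalities give $\delta U=0$, and then $\delta q=0$.
\qed

\subsection{The range $0\le\beta<2$}\label{small}

In Section \ref{proof} the assumption $\beta\ge2$ served only to prove
\eqref{tv}. The following lemma therefore completes the proof of Lemma
\ref{apriori}, and of Theorem \ref{main}, for all $\beta\ge0$. Its last step
couples $\|u_x\|$ with $\|\theta\|$ as in \cite{LSX}, which builds on \cite{LL}.

\begin{lemma}
The bounds \eqref{tv} hold for every $\beta\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{tlow}, $k\ge\kappa_2\theta^\beta\ge c$. Put
$D=\int\theta^{-3/2}\theta_x^2$. From \eqref{cons} and the Cauchy--Schwarz
inequality,
\[
\|\theta\|_\infty^{3/4}\le C+\int\theta^{1/2}\,\theta^{-3/4}|\theta_x|
\le C(1+D)^{1/2}.
\]
Consequently
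\[
\int\theta^{3/2}\le C\|\theta\|_\infty^{1/2}\le C(1+D)^{1/3},\qquad
\|\theta_x\|\le\|\theta\|_\infty^{3/4}D^{1/2}\le C(1+D).
\]
Taking $f(\theta)=-\theta^{-1/2}$ in \eqref{test} and using \eqref{work}, we get
\[
cD\le2c_v\frac{d}{dt}\int\theta^{1/2}+C(1+D)^{1/3}.
\]
Young's inequality and \eqref{cons} give $\int_0^TD\,dt\le C$. Hence
$\int_0^T\|\theta\|_1\,dt\le C$, and $\|v\|_1\le C$ by \eqref{vH1}.

The derivation of \eqref{uineq} used only this bound and $v\ge c$, so
\eqref{uineq} holds. Next, $f(\theta)=\theta$ in \eqref{test} gives
\[
\frac{d}{dt}\|\theta\|^2+c\|\theta_x\|^2
\le C\|\theta\|_\infty\big(\|u_x\|^2+\|\theta\|^2\big).
\]
Add $N$ times this inequality to \eqref{uineq}, with $N$ a large constant. Then
$E=\|u_x\|^2+N\|\theta\|^2$ satisfies
\[
E'+\|\theta_x\|^2\le C(1+\|\theta\|_\infty)E .
\]
Since $\int_0^T\|\theta\|_\infty\,dt\le C$, Gronwall's inequality yields
$\int_0^T\|\theta\|_1^2\,dt\le C$.
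\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} C. Buet and B. Despr\'es, Asymptotic analysis of fluid models for
the coupling of radiation and hydrodynamics. \emph{J. Quant. Spectrosc. Radiat.
Transfer} {\bf 85} (2004), 385--418.

\bibitem{CRW} Y. Chen, L. Ruan and J. Wei, A note on a multi-dimensional
radiating gas model with nonlinear radiative inhomogeneity. \emph{J. Partial
Differ. Equ.} {\bf 37} (2024), 166--186.

\bibitem{KNN} S. Kawashima, Y. Nikkuni and S. Nishibata, Large-time behavior of
solutions to hyperbolic-elliptic coupled systems. \emph{Arch. Ration. Mech.
Anal.} {\bf 170} (2003), 297--329.

\bibitem{Ka} B. Kawohl, Global existence of large solutions to initial boundary
value problems for a viscous, heat-conducting, one-dimensional real gas.
\emph{J. Differential Equations} {\bf 58} (1985), 76--103.

\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with
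respect to time of initial-boundary value problems for one-dimensional equations
of a viscous gas. \emph{J. Appl. Math. Mech.} {\bf 41} (1977), 273--282.

\bibitem{LM} C. Lattanzio and P. Marcati, Global well-posedness and relaxation
limits of a model for radiating gas. \emph{J. Differential Equations} {\bf 190}
(2003), 439--465.

\bibitem{LL} J. Li and Z. Liang, Some uniform estimates and large-time behavior
of solutions to one-dimensional compressible Navier--Stokes system in unbounded
domains with large data. \emph{Arch. Ration. Mech. Anal.} {\bf 220} (2016),
1195--1208.

\bibitem{LSX} K. Li, X. Shu and X. Xu, Global existence of strong solutions to
compressible Navier--Stokes system with degenerate heat conductivity in unbounded
domains. arXiv:1809.00609.

\bibitem{LCG} C. Lin, J.-F. Coulombel and T. Goudon, Shock profiles for
non-equilibrium radiating gases. \emph{Phys. D} {\bf 218} (2006), 83--94.

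\bibitem{MM} D. Mihalas and B. Weibel-Mihalas, \emph{Foundations of Radiation
Hydrodynamics}. Oxford University Press, 1984.

\bibitem{PZ} R. Pan and W. Zhang, Compressible Navier--Stokes equations with
temperature dependent heat conductivity. \emph{Commun. Math. Sci.} {\bf 13}
(2015), 401--425.

\bibitem{WZZ} J. Wei, M. Zhang and C. Zhu, Global classical large solutions for
the radiation hydrodynamics model in unbounded domains. Cited in
arXiv:2610.29462.

\bibitem{ZZ} J. Zhang and H. Zhao, Global regularity for a radiation
hydrodynamics model with viscosity and thermal conductivity. \emph{SIAM J. Math.
Anal.} {\bf 55} (2023). Our references are to the version arXiv:2204.04760.

\end{thebibliography}

\end{document}
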